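\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\srat}{s_{\mathrm{rat}}}
\newcommand{\sst}{\overline{s}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uc}{\underline{c}}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
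\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Situ}[Thm]{Situation}
\theoremstyle{remark}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Step}{Step}
\numberwithin{equation}{Thm}

\title[$F$-rational signature and rational points]{The $F$-rational signature, rational points, and semi-continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $F$-rational signature $\srat$ of Hochster and Yao is a Diophantine invariant.
If $S$ is an $F$-rational standard graded algebra over a field $k$, then the $F$-rational signatures of its Veronese subrings converge to the infimum of $[\kappa(x):k]\,\srat(\cO_{X,x})$ over the closed points $x$ of $X=\Proj S$.
For smooth $X$ the limit is the least degree of a closed point.
Thus $\srat$ is unbounded, can drop under localization, and is not semi-continuous, even for algebras of finite type over $\bF_p$.
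We then show that the residue field is the only obstruction: the infimum of $\srat$ over essentially smooth local extensions is lower semi-continuous on every excellent $\bF_p$-algebra, and it equals $\srat$ wherever the residue field is algebraically closed.
\end{abstract}
\maketitle

Except in \S\ref{subsec:modp}, all rings are Noetherian and contain $\bF_p$, and $q=p^e$.
We write $l(-)$ for length and $A^\wedge$ for the completion of a local ring $A$.
We set $\ehk(A)=0$ for the unit ideal.
A local $A$-algebra is \emph{essentially smooth} if it is a localization of a smooth $A$-algebra at a prime above the maximal ideal of $A$.
The $n$th Veronese subring of a graded ring $S$ is $S^{(n)}$.
For a nonempty scheme $X$ of finite type over a field $k$, we let $\mu(X)$ be the least degree $[\kappa(x):k]$ of a closed point.

\section{Introduction}

\subsection{The subject}
The \emph{$F$-rational signature} of a local ring $A$ is
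\[
\srat(A)=\inf\{\ehk((\ux))-\ehk(J)\},
\]
where $\ux$ ranges over systems of parameters and $J$ over ideals that strictly contain $(\ux)$.
Hochster and Yao \cite{HY} introduced it and proved that it is positive exactly when $A^\wedge$ is $F$-rational.
For Gorenstein rings it is the $F$-signature.

The $F$-signature is at most $1$, it equals $1$ only for regular rings \cite{HL}, and it is lower semi-continuous \cite{Polstra,LM}.
Smirnov and Tucker \cite{ST} obtained these properties, in the $F$-finite case, for a renormalization $s_{\mathrm{rel}}$ of $\srat$, in which the difference above is divided by $l(J/(\ux))$; see also \cite{Lyu}.
Lyu and Meng \cite{LM} proved a uniform convergence theorem for all excellent $\bF_p$-algebras and deduced semi-continuity of the Hilbert--Kunz multiplicity and the $F$-signature.
They propose $\srat$ and $s_{\mathrm{rel}}$ as the next invariants to treat \cite[\S1.4]{LM}.

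This paper settles the problem for $\srat$.
The answer is negative, because $\srat$ knows whether certain varieties have rational points.
It becomes positive once this arithmetic information is discarded.

\subsection{Summary of results}

\begin{Thm}[see Theorem \ref{thm:Veronese}]\label{thm:IntroVeronese}
Let $S$ be a standard graded algebra of dimension at least $2$ over a field $k$, and assume that $S$ is $F$-rational.
Let $X=\Proj S$, and let $A_n$ be the localization of $S^{(n)}$ at its irrelevant ideal.
Then
\[
\lim_{n\to\infty}\srat(A_n)=\inf_{x\in X\ \mathrm{closed}}\ [\kappa(x):k]\cdot\srat(\cO_{X,x}),
\]
and the error is $O(1/n)$.
\end{Thm}

For smooth $X$ the right hand side is $\mu(X)$.
Allowing mild singularities, we reach all smooth projective varieties.

\begin{Thm}[see Corollaries \ref{cor:smooth} and \ref{cor:all}]
Let $Z$ be a smooth projective variety over $k$.
\begin{enumerate}[label=$(\roman*)$]
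\item Assume that $Z$ is geometrically connected of positive dimension and that $H^i(Z,\cO_Z)=0$ for $i>0$.
Then $Z$ has a rational point if and only if the cone over $Z$, with respect to a sufficiently divisible power of an ample line bundle, has $\srat\leq 1$.
\item In general, for each $m\geq\max\{2,\mu(Z)\}$ there is an $S$ as in Theorem \ref{thm:IntroVeronese} with $\lim_n\srat(A_n)=\mu(Z)/m$.
\end{enumerate}
\end{Thm}

Consequently, none of the properties of the $F$-signature listed above holds for $\srat$.

\begin{Thm}[see \S\ref{sec:applications}]\label{thm:IntroNegative}
For every prime $p$ the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item $\srat$ is unbounded on local rings essentially of finite type over $\bF_p$, and it equals $1$ for a singular such ring.
\item There is a three-dimensional domain $R$ of finite type over $\bF_p$ and a prime $\fp$ of height $2$ such that $\srat(R_\fp)=4/3$, while $\srat(R_\fq)=5/6$ for all maximal ideals $\fq\supseteq\fp$.
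In particular, $\srat$ is neither lower nor upper semi-continuous on $\Spec(R)$.
\end{enumerate}
Moreover, there is a surface singularity over $\bZ[1/2]$ whose reduction modulo $p$ has $\srat=3/8$ for $p\equiv1\pmod 4$ and $\srat=1/2$ for $p\equiv 3\pmod 4$.
\end{Thm}

For the positive result, define the \emph{stable $F$-rational signature}
\[
\sst(A)=\inf\{\srat(B)\mid B\text{ is an essentially smooth local $A$-algebra}\}.
\]

\begin{Thm}[see Theorem \ref{thm:semicont} and Corollary \ref{cor:properties}]\label{thm:IntroPositive}
For every excellent $\bF_p$-algebra $R$, the function $\fp\mapsto\sst(R_\fp)$ is lower semi-continuous.
For every local ring $A$ we have $\sst(A)\leq1$, and $\sst(A)>0$ if and only if $A^\wedge$ is $F$-rational.
If the residue field of $A$ is algebraically closed, then $\sst(A)=\srat(A)$.
\end{Thm}

For example, $\srat$ itself is lower semi-continuous on the maximal spectrum of an algebra of finite type, or an affinoid algebra, over an algebraically closed field.

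\subsection{The strategy}
For a Cohen--Macaulay ring, $\srat$ is the infimum of a function $r$ on the lines in the socle of the top local cohomology module.
These lines are the rational points of a projective space over the residue field.
The locus where $r$ is small need not have a rational point, and all of our examples exploit this.

For $A_n$, a socle element $u$ is a linear functional on the $n$th graded piece of the canonical module of $S$.
If $r(u)$ is bounded, then the cyclic module $Su$ has bounded Hilbert function in some degree between $n/4$ and $n/2$.
The theorems of Macaulay and Gotzmann then show that $u$ is supported on a finite subscheme of $X$ that is defined over $k$.
This step is borrowed from the study of catalecticants of high Veronese embeddings \cite{BB}.
Once $u$ is so localized, $r(u)$ is a sum of local contributions up to $O(1/n)$.

Stabilizing amounts to allowing all points of the projective space.
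These are rational points for localizations of a polynomial ring over $R$, so the uniform bound of \cite{LM} applies to them.
We prove constructibility at each level $e$ by generic filtrations, as in \cite{SB,EY,LM}.
To compare a prime with its generalizations we use properness, following the use of Grassmannians in \cite{ST}.

Section \ref{sec:prelim} contains preliminaries.
We prove Theorem \ref{thm:IntroPositive} in Section \ref{sec:stable} and Theorem \ref{thm:IntroVeronese} in Section \ref{sec:Veronese}.
The examples are in Section \ref{sec:applications}.

\subsection{Further directions}
The example over $\bZ[1/2]$ shows that $\srat$ has no limit as $p\to\infty$.
It does not bear on the deeper problem of whether $\ehk$ and the $F$-signature have such limits, since those invariants do not see the residue field.
We have not been able to solve that problem.
We also leave the following two questions open.

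\begin{Ques}
Does $\sst(A)=1$ imply that $A$ is regular?
\end{Ques}

\begin{Ques}
Is $\srat(A)\leq1$ whenever $A$ is strongly $F$-regular and its residue field is $C_1$?
\end{Ques}

By Corollary \ref{cor:smooth}, a positive answer to the second question would give a rational point on every smooth, geometrically connected, globally $F$-regular projective variety over a $C_1$ field.

\section{Preliminaries}\label{sec:prelim}

\subsection{Socle elements}
Let $(A,\fm,k)$ be a Cohen--Macaulay local ring of dimension $d$.
We write $H(A)=H^d_\fm(A)$, we let $V(A)$ be its socle, and we let $F$ be the Frobenius action on $H(A)$.
For a system of parameters $\ux$, the natural injection $A/(\ux)\to H(A)$ is denoted by $a\mapsto[a;\ux]$.
It is bijective on socles.

For a submodule $N\subseteq H(A)$ of finite length, put
\[
r_e(N)=q^{-d}\,l(A\cdot F^e(N)),\qquad r(N)=\lim_e r_e(N).
\]
If $N$ is the image of $J/(\ux)$, then $A\cdot F^e(N)\cong J^{[q]}/(\ux)^{[q]}$.
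So the limit exists, and $r(N)=\ehk((\ux))-\ehk(J)$.
We abbreviate $r(Au)$ to $r(u)$, and we write $r_A$ if the ring needs to be specified.
Every nonzero $N$ meets the socle, so
\[
\srat(A)=\inf\{r(u)\mid 0\neq u\in V(A)\}.
\]

\begin{Fact}[\cite{HY}]\label{fact:HY}
A local ring $A$ has $\srat(A)>0$ if and only if $A^\wedge$ is $F$-rational.
If $A$ is excellent, this is equivalent to $A$ being $F$-rational.
In particular, $\srat(A)=0$ if $A$ is not Cohen--Macaulay.
\end{Fact}

The next estimate is from \cite{ST}.
We include a short proof.

\begin{Lem}\label{lem:linear}
Let $\epsilon=\srat(A)/\dim_kV(A)$.
Then $r(N)\geq\epsilon\, l(N)$ for all $N\subseteq H(A)$ of finite length.
\end{Lem}
\begin{proof}
This is clear if $N\subseteq V(A)$.
Otherwise choose $a\in\fm$ with $aN\neq0$, and let $N'=(0:_Na)$.
Multiplication by $a^q$ maps $A\cdot F^e(N)$ onto $A\cdot F^e(aN)$ and kills $A\cdot F^e(N')$.
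Hence $r(N)\geq r(aN)+r(N')$.
Both $aN$ and $N'$ are shorter than $N$, and their lengths add up to $l(N)$.
We conclude by induction.
\end{proof}

\begin{Lem}\label{lem:finite}
Let $A\subseteq B$ be a finite extension of Cohen--Macaulay local domains of rank $n$, with trivial residue field extension.
Then $r_A(u)=r_B(u)/n$ for all $u\in H(A)$, where on the right $u$ denotes its image in $H(B)$.
If $B$ is regular, then $r_A(u)=l(Bu)/n$.
\end{Lem}
\begin{proof}
Write $u=[a;\ux]$, and apply the formula $\ehk(IB)=n\,\ehk(I)$ of \cite[Theorem 2.7]{WY} to $I=(\ux)$ and $I=(\ux,a)$.
Over a regular ring, $\ehk$ is the colength.
\end{proof}

\subsection{Base change}\label{subsec:basechange}
Let $A\to B$ be a flat local map, where $A$ is Cohen--Macaulay and $B/\fm B$ is regular of dimension $h$.
Let $k_B$ be the residue field of $B$, and let $\uy$ lift a regular system of parameters of $B/\fm B$.
Define
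\[
\iota:V(A)\otimes_kk_B\to V(B),\qquad [a;\ux]\mapsto[a;\ux,\uy].
\]
An element $u\in V(A)$ is a map $k\to H(A)$, and it induces a map
\[
H^h_{\fm_B}(B/\fm B)\to H^h_{\fm_B}(H(A)\otimes_AB)=H(B).
\]
The element $\iota(u)$ is the image of the socle generator $[1;\uy]$.
So $\iota$ is independent of the choices up to a scalar in $k_B^\times$, and it is compatible with composition up to such a scalar.

\begin{Lem}\label{lem:basechange}
The map $\iota$ is bijective, and $r_e(\iota(u))=r_e(u)$ for all $u\in V(A)$.
In particular, $\srat(B)\leq\srat(A)$, with equality if $k_B=k$ or if $A$ is Gorenstein.
\end{Lem}
\begin{proof}
The rings $B/(\uy)$ and $B/(\uy)^{[q]}$ are flat over $A$, and their closed fibers have lengths $1$ and $q^h$.
The first fact shows that the socle of $A/(\ux)\otimes_AB/(\uy)$ is $V(A)\otimes_kk_B$.
The second shows that
\[
\frac{(\ux,\uy,a)^{[q]}}{(\ux,\uy)^{[q]}}=\frac{(\ux,a)^{[q]}}{(\ux)^{[q]}}\otimes_A\frac{B}{(\uy)^{[q]}}
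\]
has length $q^h\,l((\ux,a)^{[q]}/(\ux)^{[q]})$.
\end{proof}

Suppose that $A$ has a canonical module $\omega$.
The isomorphism $H(A)\otimes\omega=H^d_\fm(\omega)$ identifies $V(A)$ with $\Hom_A(\omega,k)$, up to a scalar.
The module $\omega\otimes_AB$ is canonical for $B$, and the construction of $\iota$ applies to $H^d_\fm(\omega)$ as well.
So $\iota$ becomes the natural map $\Hom_A(\omega,k)\otimes_kk_B\to\Hom_A(\omega,k_B)$.

\subsection{Uniform bounds and generic filtrations}

\begin{Thm}[{\cite[Theorem 1.2.3]{LM}}]\label{thm:LM}
Let $R$ be an excellent $\bF_p$-algebra.
There is a constant $C$ such that, for all primes $\fp$, all ideals $I\subseteq J$ of $R_\fp$ with $l(J/I)<\infty$, and all powers $q'\geq q>1$ of $p$,
\[
\left|\frac{l(J^{[q]}/I^{[q]})}{q^{\dim R_\fp}}-\frac{l(J^{[q']}/I^{[q']})}{q'^{\,\dim R_\fp}}\right|\leq \frac{C}{q}\,l(J/I).
\]
\end{Thm}

\begin{Fact}[{cf.\ \cite[\S3]{EY}, \cite[\S3.4]{LM}}]\label{fact:filtration}
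Let $M$ be a finite $R$-module such that $M_\fp$ has finite length.
After inverting an element outside $\fp$, it has a finite filtration with quotients $R/\fp$.
Suppose then that $\fq\supseteq\fp$, that $(R/\fp)_\fq$ is regular, and that $y_1,\dots,y_h$ lift a regular system of parameters of this ring.
Then $\uy$ is a regular sequence on $M_\fq$, and $l(M_\fq/(\uy)^{[q]}M_\fq)=q^h\,l(M_\fp)$.
\end{Fact}

\subsection{Hilbert functions}
We recall a special case of the theorems of Macaulay and Gotzmann \cite[\S\S4.2--4.3]{BH}.

\begin{Fact}\label{fact:Gotzmann}
Let $P$ be a standard graded polynomial ring over a field, let $J$ be a homogeneous ideal, and let $h$ be the Hilbert function of $P/J$.
\begin{enumerate}[label=$(\roman*)$]
\item If $h(i)\leq i$, then $h(i+1)\leq h(i)$.
\item If $h(i+1)=h(i)=m\leq i$, then $P/(J_i)$ has dimension $m$ in every degree $j\geq i$.
\item If $Z\subseteq\Proj P$ is a finite subscheme of degree $m$, then $P_j\to H^0(\cO_Z(j))$ is surjective for $j\geq m-1$.
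\end{enumerate}
\end{Fact}

\section{The stable $F$-rational signature}\label{sec:stable}

\subsection{The universal socle element}
Let $(A,\fm,k)$ be Cohen--Macaulay, and fix a basis $u_1,\dots,u_t$ of $V(A)$.
Let $\Omega(A)$ be the complement of the origin in $\Spec k[c_1,\dots,c_t]$.
We regard its points as primes $\fQ$ of $A[\uc]$.
We define $r_e(\fQ)$ and $r(\fQ)$ to be the values of $r_e$ and $r$ at
\[
\iota\Big(\sum_i u_i\otimes c_i\Big)\in V(A[\uc]_\fQ),
\]
and we set $\sst_e(A)=\inf_{\fQ\in\Omega(A)}r_e(\fQ)$.

\begin{Lem}\label{lem:universal}
Let $A\to B$ be a flat local map with geometrically regular closed fiber.
Let $v=\iota(\sum u_i\otimes b_i)\in V(B)$ be nonzero, and let $\fQ\in\Omega(A)$ be the kernel of the map $k[\uc]\to k_B$ with $c_i\mapsto b_i$.
Then $r_e(v)=r_e(\fQ)$.
\end{Lem}
\begin{proof}
Let $B'$ be the localization of $B[\uc]$ at the kernel of the map $B[\uc]\to k_B$ with $c_i\mapsto b_i$.
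Both $B\to B'$ and $A[\uc]_\fQ\to B'$ are flat and local.
Both have regular closed fiber; for the second map the fiber is a localization of $(B/\fm B)\otimes_k\kappa(\fQ)$.
The element $v$ and the universal element over $A[\uc]_\fQ$ span the same line in $V(B')$.
Now apply Lemma \ref{lem:basechange} twice.
\end{proof}

\begin{Cor}\label{cor:invariance}
We have $\sst(A)=\inf_{\fQ\in\Omega(A)}r(\fQ)$.
For $A\to B$ as in Lemma \ref{lem:universal}, we have $\sst_e(B)=\sst_e(A)$ and $\sst(B)=\sst(A)$.
\end{Cor}
\begin{proof}
The first assertion follows from the lemma, because each $A[\uc]_\fQ$ is essentially smooth over $A$.
For the second, apply the lemma to the maps $A\to B[\uc]_{\fQ'}$ with $\fQ'\in\Omega(B)$.
It shows that the surjection $\Omega(B)\to\Omega(A)$ preserves $r_e$.
\end{proof}

\subsection{Constructibility}
We call a function on a Noetherian space \emph{constructible} if it takes finitely many values and its level sets are constructible.
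Equivalently, it is constant on a dense open subset of every irreducible closed subset.

\begin{Prop}\label{prop:constructible}
Let $R$ be an excellent Cohen--Macaulay ring, and fix $e$.
\begin{enumerate}[label=$(\roman*)$]
\item The functions $\fq\mapsto\dim_{\kappa(\fq)} V(R_\fq)$ and $\fq\mapsto\sst_e(R_\fq)$ are constructible on $\Spec(R)$.
\item For each $\fq$, the function $r_e$ is constructible on $\Omega(R_\fq)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Fix a prime $\fp=(g_1,\dots,g_n)$ of height $d$.
We may invert elements outside $\fp$, so we may assume that $R/\fp$ is regular.
Choose $\ux$ in $\fp$ that is a system of parameters of $R_\fp$.
Consider the exact sequence
\[
0\to \frac{(\ux):\fp}{(\ux)}\to\frac{R}{(\ux)}\xrightarrow{(g_j)}\Big(\frac{R}{(\ux)}\Big)^{n}\to N\to0.
\]
We may assume that the first term is free over $R/\fp$, with basis the classes of $a_1,\dots,a_t$.
We may also assume that Fact \ref{fact:filtration} applies to all terms and to the image of the middle map.

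Let $\fq\supseteq\fp$, and let $\uy$ lift a regular system of parameters of $(R/\fp)_\fq$.
Then $\ux,\uy$ is a system of parameters of $R_\fq$, and our sequence stays exact after tensoring with $R_\fq/(\uy)$.
So the elements $[a_i;\ux,\uy]$ form a basis of $V(R_\fq)$.
In particular, $\dim V(R_\fq)$ is constructible.

Let $T$ be the complement of the zero section in $\Spec (R/\fp)[c_1,\dots,c_t]$.
Its fiber over $\fq$ is $\Omega(R_\fq)$, so $r_e$ is a function on $T$.
Put $a=\sum c_ia_i$.
Let $\fQ\in T$, and let $\uw=w_1,\dots,w_h$ lift a regular system of parameters of $\cO_{T,\fQ}$.
Since $\fp a\subseteq(\ux)$, multiplication by $a$ defines a map $\cO_{T,\fQ}\to R[\uc]_\fQ/(\ux)$.
The class $[a;\ux,\uw]$ is the image of the socle generator $[1;\uw]$ under the induced map on local cohomology.
Hence it does not depend on $\uw$ up to a unit, and for every such $\uw$ we have
\begin{equation}\label{eq:re}
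q^{d+h}\,r_e(\fQ)=l\big(R[\uc]_\fQ/(\ux,\uw)^{[q]}\big)-l\big(R[\uc]_\fQ/(\ux,\uw,a)^{[q]}\big).
\end{equation}

Fix $\fQ_0\in T$, and choose such a sequence $\uw'$ in $R[\uc]$ for $\fQ_0$.
On a dense open subset $U$ of the closure of $\fQ_0$, this closure is regular and is cut out in $T$ by $\uw'$.
Shrinking $U$, we may apply Fact \ref{fact:filtration} with the prime $\fQ_0$ to the modules $R[\uc]/(\ux,\uw')^{[q]}$ and $R[\uc]/(\ux,\uw',a)^{[q]}$.
For $\fQ\in U$, take $\uw=(\uw',\uw'')$ in \eqref{eq:re}, where $\uw''$ lifts a regular system of parameters of $(R[\uc]/\fQ_0)_\fQ$.
We find that $r_e(\fQ)=r_e(\fQ_0)$.

Thus $r_e$ is constructible on $T$, which gives $(ii)$.
The set $\{\fq\supseteq\fp\mid\sst_e(R_\fq)\leq\lambda\}$ is the image of $\{r_e\leq\lambda\}\subseteq T$.
It is constructible by Chevalley's theorem, which gives $(i)$.
\end{proof}

\begin{Cor}\label{cor:uniform}
Let $R$ be an excellent Cohen--Macaulay ring.
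There is a constant $C$ such that $|r_e(\fQ)-r(\fQ)|\leq C/q$ for all $e\geq1$, all primes $\fq$, and all $\fQ\in\Omega(R_\fq)$.
Hence $|\sst_e(R_\fq)-\sst(R_\fq)|\leq C/q$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{thm:LM} to $R[c_1,\dots,c_t]$ for each of the finitely many values $t$ of $\dim V(R_\fq)$.
\end{proof}

\subsection{Semi-continuity}

\begin{Lem}\label{lem:rank}
Let $B$ be a Cohen--Macaulay local ring, essentially of finite type over a complete local ring.
Let $\omega_B$ be its canonical module, let $\fP$ be a prime, and let $\lambda:\omega_B\to B/\fP$ be a surjection.
Let $u_0\in V(B)$ and $u_1\in V(B_\fP)$ be the elements defined by $\lambda$.
Then $r_e(u_0)\leq r_e(u_1)$.
\end{Lem}
\begin{proof}
The $\Gamma$-construction \cite[\S6]{HH} gives a faithfully flat, purely inseparable, $F$-finite local extension of $B$ in which $\fP$ and the maximal ideal remain prime.
By \S\ref{subsec:basechange}, we may therefore assume that $B$ is $F$-finite.

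Let $m_i$ be generators of $F^e_*B$, and let $\varphi_j$ be generators of $\Hom_B(F^e_*B,\omega_B)$.
Let $\Theta$ be the matrix $(\lambda\varphi_j(m_i))$ over $B/\fP$.
If $E$ is the injective hull of $k_B$, then local duality gives
\[
F^e_*H(B)=F^e_*B\otimes_BH(B)=\Hom_B(\Hom_B(F^e_*B,\omega_B),E).
\]
Here $F^e_*(b\,F^e(u_0))$ corresponds to the map that sends $\varphi$ to the class of $\lambda\varphi(F^e_*b)$ in $k_B\subseteq E$.
So the rank of $\Theta$ over $k_B$ is $[k_B:k_B^q]\,q^{\dim B}\,r_e(u_0)$.
Likewise, its rank over $\kappa(\fP)$ is $[\kappa(\fP):\kappa(\fP)^q]\,q^{\dim B_\fP}\,r_e(u_1)$.
The two normalizing factors are equal by \cite[Proposition 2.3]{Kunz}, and rank does not increase under specialization.
\end{proof}

\begin{Prop}\label{prop:generalization}
Let $A$ be an excellent Cohen--Macaulay local ring.
Then $\sst_e(A)\leq\sst_e(A_\fp)$ for every prime $\fp$.
\end{Prop}
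\begin{proof}
The map $A\to A^\wedge$ is regular.
By Corollary \ref{cor:invariance}, we may replace $A$ by $A^\wedge$ and $\fp$ by a prime above it.
Let $w_0,\dots,w_n$ generate the canonical module $\omega$ of $A$.

Let $\fQ\in\Omega(A_\fp)$.
Its universal socle element is a nonzero $A$-linear map $\lambda':\omega\to\kappa(\fQ)$.
Let $\xi\in\bP^n_A$ be the point with homogeneous coordinates $(\lambda'(w_0):\dots:\lambda'(w_n))$.
By properness, $\xi$ specializes to a point $\xi_0$ of the closed fiber.
We may assume that the coordinate with index $0$ does not vanish at $\xi_0$.

Let $B$ be the local ring of $\bP^n_A$ at $\xi_0$, and let $\fP\subseteq B$ be the prime of $\xi$.
The map $\lambda'/\lambda'(w_0)$ takes values in $B/\fP$, and it defines a surjection $\lambda:\omega\otimes_AB\to B/\fP$.
With $u_0,u_1$ as in Lemma \ref{lem:rank}, we obtain
\[
\sst_e(A)\leq r_e(u_0)\leq r_e(u_1)=r_e(\fQ).
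\]
The first inequality is Lemma \ref{lem:universal} for $A$.
The equality is Lemma \ref{lem:universal} for $A_\fp$, since $u_1$ and $\lambda'/\lambda'(w_0)$ determine the same point of $\Omega(A_\fp)$.
\end{proof}

\begin{Thm}\label{thm:semicont}
Let $R$ be an excellent $\bF_p$-algebra.
Then $\fp\mapsto\sst(R_\fp)$ is lower semi-continuous.
\end{Thm}
\begin{proof}
The function is non-negative, and it vanishes outside the Cohen--Macaulay locus, which is open.
So we may assume that $R$ is Cohen--Macaulay.
By Propositions \ref{prop:constructible} and \ref{prop:generalization}, each set $\{\sst_e>\lambda\}$ is constructible and stable under generalization, hence open.
By Corollary \ref{cor:uniform}, $\sst$ is a uniform limit of lower semi-continuous functions.
\end{proof}

\begin{Cor}\label{cor:properties}
Let $(A,\fm,k)$ be a local ring.
\begin{enumerate}[label=$(\roman*)$]
\item $\sst(A)>0$ if and only if $A^\wedge$ is $F$-rational.
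\item $\sst(A)\leq1$.
\item If $k$ is algebraically closed, then $\sst(A)=\srat(A)$.
\end{enumerate}
\end{Cor}
\begin{proof}
We have $0\leq\sst(A)\leq\srat(A)$.
By Fact \ref{fact:HY}, Lemma \ref{lem:basechange} and Corollary \ref{cor:invariance}, we may assume that $A$ is complete and $F$-rational.

On $\Omega(A)$, the function $r$ is a uniform limit of constructible functions.
It is therefore continuous for the constructible topology, which is compact.
So $\sst(A)=r(\fQ)\geq\srat(A[\uc]_\fQ)$ for some $\fQ$.
The ring $A[\uc]_\fQ$ is excellent, and it is $F$-rational by \cite{Velez}.
This proves $(i)$.

The ring $A$ is a domain, and $\sst=1$ for a field.
So $(ii)$ follows from Theorem \ref{thm:semicont}.

Finally, the closed points of $\Omega(A)$ are dense for the constructible topology.
If $k$ is algebraically closed, they are the nonzero elements of $V(A)$.
Together with Lemma \ref{lem:universal} this proves $(iii)$.
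\end{proof}

\section{High Veronese subrings}\label{sec:Veronese}

\subsection{Local classes}
Throughout this section we work in the following situation.

\begin{Situ}\label{situ}
The ring $S$ is a quotient of $k[X_0,\dots,X_N]$ by a homogeneous ideal.
It has dimension $d\geq2$ and irrelevant ideal $\fm$, and $S_\fm$ is $F$-rational.
We let $X=\Proj S$, we let $A_n$ be the localization of $S^{(n)}$ at its irrelevant ideal, and we put
\[
\sigma=\inf_{x\in X\ \mathrm{closed}}[\kappa(x):k]\cdot\srat(\cO_{X,x}).
\]
\end{Situ}

The ring $S$ is a normal Cohen--Macaulay domain, and $H=H^d_\fm(S)$ lives in negative degrees \cite{FW}.
The graded $k$-dual of $H$ is the canonical module $\omega=\bigoplus_jH^0(X,\omega_X(j))$.
Fix $c\geq1$ that bounds the degrees of generators of the ideal of $S$, and the degrees of the generators and relations in a presentation of $\omega$.
Since $S_i\,\omega_{j-i}=\omega_j$ for $0\leq i\leq j-c$, we have
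\begin{equation}\label{eq:nonzero}
S_iu\neq0\quad\text{for all nonzero }u\in H_{-j}\text{ and }0\leq i\leq j-c.
\end{equation}

The ring $A_n$ is Cohen--Macaulay, and $H(A_n)=\bigoplus_{j\geq1}H_{-jn}$.
By \eqref{eq:nonzero}, we have $V(A_n)=H_{-n}$ for $n\geq c$.
For $u\in H_{-n}$, Lemma \ref{lem:finite} gives
\begin{equation}\label{eq:sum}
r_{A_n}(u)=\frac1n\,r_{S_\fm}(u)=\lim_e\frac{1}{nq^d}\sum_{j=0}^{nq-1}\dim_kS_jF^e(u).
\end{equation}

Let $Z\subseteq X$ be a finite subscheme, with ideal sheaf $\cI_Z$ and saturated ideal $I_Z\subseteq S$.
Let $E_Z(j)$ be the annihilator of $\cI_Z$ in $H^{d-1}_Z(X,\cO_X(j))$.
The natural maps
\[
\gamma:H^{d-1}_Z(X,\cO_X(j))\to H^{d-1}(X,\cO_X(j))=H_j
\]
commute with multiplication by $S$ and with Frobenius.
By local duality and Serre duality, $\gamma:E_Z(-j)\to H_{-j}$ is the transpose of the restriction map $\omega_j\to H^0(\omega_X(j)\otimes\cO_Z)$.

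\begin{Lem}\label{lem:restrict}
Assume that $S_j\to H^0(\cO_Z(j))$ is surjective for all $j\geq b$.
Then for $j\geq b+c$, the map $\gamma$ identifies $E_Z(-j)$ with the space of functionals on $\omega_j$ that vanish on $(I_Z\omega)_j$.
\end{Lem}
\begin{proof}
The map $(M/I_ZM)_j\to H^0(\widetilde M(j)\otimes\cO_Z)$ is a natural transformation between right exact functors of the graded module $M$.
It is bijective for $M=S(-i)$ with $i\leq c$.
Hence it is bijective for $M=\omega$.
Now take duals.
\end{proof}

An element $\eta\in E_Z(-n)$ has components $\eta_x\in H(\cO_{X,x})$ for $x\in Z$, which are well defined up to units.
We set
\[
\rho(\eta)=\sum_{x\in Z}[\kappa(x):k]\cdot r_{\cO_{X,x}}(\eta_x).
\]
If $\eta\neq0$, then $\rho(\eta)\geq\sigma$.

\begin{Prop}\label{prop:local}
Let $Z$ have degree at most $B$ over $k$, let $b=B(B+N)$, and let $n>2b$.
Then for all $\eta\in E_Z(-n)$,
\[
\Big(1-\frac{2b}{n}\Big)\rho(\eta)\leq r_{A_n}(\gamma(\eta))\leq\rho(\eta).
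\]
\end{Prop}
\begin{proof}
Let $Z_q$ be the subscheme defined by $\cI_Z^{[q]}$.
We claim that $S_j\to H^0(\cO_{Z_q}(j))$ is surjective for $j\geq bq$.
We may check this over the algebraic closure of $k$.
There $Z$ has at most $B$ points, and at each such point $y$ its ideal in $\bP^N$ contains $\fm_y^B$.
So the ideal of $Z_q$ contains $(\fm_y^B)^{[q]}\supseteq\fm_y^{(B+N)q}$.
At most $B$ fat points of multiplicity $t$ in $\bP^N$ impose independent conditions on forms of degree at least $Bt$.
This proves the claim.

Let $D_q$ be the $k$-dimension of the $\cO_X$-module generated by $F^e(\eta)\in E_{Z_q}(-nq)$.
By definition, $D_q/q^{d-1}$ tends to $\rho(\eta)$.
Put $u=\gamma(\eta)$.
For every $j$, the space $S_jF^e(u)=\gamma(S_jF^e(\eta))$ has dimension at most $D_q$.
If $j\geq bq$, then $S_jF^e(\eta)$ has dimension exactly $D_q$, by the claim.
If $nq-j\geq bq+c$, then $\gamma$ is injective on $E_{Z_q}(j-nq)$, by the claim and Lemma \ref{lem:restrict}.
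So at least $(n-2b)q-c$ terms of the sum in \eqref{eq:sum} equal $D_q$, and the proposition follows.
\end{proof}

\subsection{Socle elements with bounded $r$ are local}

\begin{Prop}\label{prop:apolar}
For each real number $\beta>0$ there are integers $B$ and $n_0$ with the following property.
Let $n\geq n_0$, and let $u\in H_{-n}$ be nonzero with $r_{A_n}(u)\leq\beta$.
Then $u=\gamma(\eta)$ for some finite subscheme $Z\subseteq X$ of degree at most $B$ and some $\eta\in E_Z(-n)$.
\end{Prop}
\begin{proof}
Let $\epsilon$ be the constant of Lemma \ref{lem:linear} for $S_\fm$.
It is positive by Fact \ref{fact:HY}.
Take $B=\lceil5\beta/\epsilon\rceil$ and $n_0=20(B+c)$.
Let $J=\Ann_Su$, and let $h(i)=\dim_kS_iu$ be the Hilbert function of $S/J$.

\begin{Step}
By Lemma \ref{lem:linear} and \eqref{eq:sum},
\[
\epsilon\sum_ih(i)\leq r_{S_\fm}(u)\leq\beta n.
\]
The interval $[n/4,n/2]$ contains at least $n/5$ integers.
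So it contains an integer $i_0$ with $h(i_0)\leq B$.
Note that $i_0\geq\max\{B,c\}$.
\end{Step}

\begin{Step}
By Fact \ref{fact:Gotzmann}$(i)$, the function $h$ is non-increasing from $i_0$ on.
By \eqref{eq:nonzero}, it is positive up to $n-c$, and $n-c\geq i_0+B+1$.
Hence there is an $i$ with $i_0\leq i\leq i_0+B$ and $h(i)=h(i+1)=m$, where $1\leq m\leq B$.
\end{Step}

\begin{Step}
Let $Z\subseteq X$ be defined by $J_i$.
Since $i\geq c$, the forms of degree $i$ in the ideal of $S$ generate that ideal in all degrees $\geq i$.
So Fact \ref{fact:Gotzmann}$(ii)$, applied to the preimage of $J$ in the polynomial ring, shows that $S/(J_i)$ has dimension $m$ in each degree $j\geq i$.
Thus $Z$ is finite of degree $m$.
By Fact \ref{fact:Gotzmann}$(iii)$, the ring $S/I_Z$ also has dimension $m$ in these degrees.
Therefore $(I_Z)_j=(J_iS)_j\subseteq J$ for $j\geq i$.
\end{Step}

The module $\omega$ is generated in degrees at most $c$, and $n-c\geq i$.
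It follows that $(I_Z\omega)_n\subseteq(J\omega)_n$, and the functional $u$ vanishes on this space.
We conclude by Lemma \ref{lem:restrict}, with $b=B$.
\end{proof}

\subsection{The limit}

\begin{Thm}\label{thm:Veronese}
In Situation \ref{situ}, there is a constant $C$ such that
\[
\Big(1-\frac Cn\Big)\sigma\leq\srat(A_n)\leq\sigma\qquad\text{for all }n\gg0.
\]
\end{Thm}
\begin{proof}
Let $x\in X$ be a closed point, and let $\fp$ be its homogeneous prime.
Then $S_\fp$ is essentially smooth over $\cO_{X,x}$.
By Corollary \ref{cor:invariance}, Theorem \ref{thm:semicont} and Corollary \ref{cor:properties},
\[
\srat(\cO_{X,x})\geq\sst(\cO_{X,x})=\sst(S_\fp)\geq\sst(S_\fm)>0.
\]
So $\sigma>0$, and the infimum defining $\sigma$ can be taken over points of degree at most some $B_0$.

Let $x$ be such a point, and let $n\gg0$ depend only on $B_0$ and $S$.
A nonzero element of $V(\cO_{X,x})$ gives an element $\eta\in E_x(-n)$.
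By Lemma \ref{lem:restrict}, $\gamma(\eta)$ is a nonzero element of $V(A_n)$.
Proposition \ref{prop:local} gives $\srat(A_n)\leq\rho(\eta)$.
Taking the infimum, we get $\srat(A_n)\leq\sigma$.

For the other inequality, it suffices to consider nonzero $u\in H_{-n}$ with $r_{A_n}(u)\leq\sigma$.
Apply Proposition \ref{prop:apolar} with $\beta=\sigma$.
We get $u=\gamma(\eta)$, where $\eta\neq0$ and $B$ does not depend on $u$ or $n$.
Since $\rho(\eta)\geq\sigma$, Proposition \ref{prop:local} gives the result with $C=2B(B+N)$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Rational points}
The following source of $F$-rational graded rings is well known, cf.\ \cite{FW}.

\begin{Lem}\label{lem:cone}
Let $X$ be a projective variety of positive dimension over $k$ whose local rings are $F$-rational.
Assume that $H^0(X,\cO_X)=k$ and $H^i(X,\cO_X)=0$ for $i>0$.
Then every ample line bundle has a power $L$ such that $\bigoplus_jH^0(X,L^j)$ is standard graded and $F$-rational.
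\end{Lem}
\begin{proof}
By Serre vanishing and duality, the section ring $S$ of a high power is standard graded and Cohen--Macaulay, and $H=H^d_\fm(S)$ lives in negative degrees.
The punctured spectrum of $S$ is smooth over $X$, so it is $F$-rational.
By \cite{Velez}, a power of $\fm$ then kills the tight closure $0^*_H$.
So $0^*_H$ has finite length, and it meets $\bigoplus_{j\geq1}H_{-jn}$ trivially for $n\gg0$.
This intersection contains the tight closure of zero in the top local cohomology of $S^{(n)}$.
Hence $S^{(n)}$ is $F$-rational.
\end{proof}

\begin{Cor}\label{cor:smooth}
Let $X$ be a smooth, geometrically connected, projective variety of positive dimension over $k$, with $H^i(X,\cO_X)=0$ for $i>0$.
Let $L$ be as in Lemma \ref{lem:cone}, and let $A_n$ be the local ring at the vertex of the cone over $(X,L^n)$.
Then $\lim_n\srat(A_n)=\mu(X)$.
For $n\gg0$, we have $\srat(A_n)\leq1$ if and only if $X(k)\neq\emptyset$.
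\end{Cor}
\begin{proof}
Regular local rings have $\srat=1$, so $\sigma=\mu(X)$ in Theorem \ref{thm:Veronese}.
\end{proof}

\begin{Cor}\label{cor:all}
Let $Z$ be a nonempty smooth projective variety over $k$, and let $m\geq2$.
There is a ring $S$ as in Situation \ref{situ} such that
\[
\lim_n\srat(A_n)=\min\{1,\mu(Z)/m\}.
\]
\end{Cor}
\begin{proof}
Embed $Z$ with positive codimension in a hyperplane $\Pi$ of a projective space.
Let $Y$ be the blow-up of the projective space along $Z$.
Let $E$ be the exceptional divisor, and let $\Pi'$ be the strict transform of $\Pi$.
These two smooth divisors meet transversally, and $W=E\cap\Pi'$ is a projective bundle over $Z$.
In particular, $\mu(W)=\mu(Z)$.

Let $X$ be the blow-up of $Y$ along the ideal $\cO_Y(-E)+\cO_Y(-m\Pi')$.
This ideal is locally $(u,v^m)$, with $u,v$ part of a system of coordinates.
So $X$ is smooth outside a copy of $W$, and along this copy it is smooth over the singularity $uw=v^m$.
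Both centers are locally defined by regular sequences, so $R\Gamma(X,\cO_X)=k$.
Thus Lemma \ref{lem:cone} applies to $X$.

The singularity $uw=v^m$ is $k[x^m,xy,y^m]$.
It is Gorenstein, with socle generator $x^{-1}y^{-1}$.
By Lemmas \ref{lem:finite} and \ref{lem:basechange}, we have $\srat(\cO_{X,x})=1/m$ for all $x\in W$.
The smooth locus of $X$ has a rational point, because it contains the complement of $\Pi$.
Hence $\sigma=\min\{1,\mu(Z)/m\}$.
\end{proof}

\begin{Cor}
The invariant $\srat$ is unbounded on local rings essentially of finite type over $\bF_p$.
\end{Cor}
\begin{proof}
The global field $\bF_p(s)$ has a central division algebra of every degree $m$.
Its Severi--Brauer variety $X$ has $\mu(X)=m$.
Apply Corollary \ref{cor:smooth}.
\end{proof}

\subsection{Failure of semi-continuity}
For conics the value can be computed exactly.
The split case is in \cite{HY}.

\begin{Prop}\label{prop:conic}
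Let $S$ be the coordinate ring of a smooth conic $X\subseteq\bP^2_k$, and let $n\geq2$.
Then
\[
\srat(A_n)=\begin{cases}1-\frac1{2n}&\text{if }X(k)\neq\emptyset,\\[2pt] 2-\frac2n&\text{if }X(k)=\emptyset.\end{cases}
\]
\end{Prop}
\begin{proof}
Let $P=\bar k[x,y]$, so that $S\otimes_k\bar k=P^{(2)}$.
Then $V(A_n)\otimes_k\bar k$ is the part of degree $-2n$ of $H^2_{(x,y)}(P)$.
For nonzero $u\in V(A_n)$, Lemmas \ref{lem:basechange} and \ref{lem:finite} give $r(u)=l(Pu)/2n$.
The ideal $\Ann_Pu$ is Gorenstein of codimension $2$, with socle degree $2n-2$.
So it is a complete intersection of degrees $j$ and $2n-j$, where $1\leq j\leq n$.
Hence
\[
r(u)=\frac{j(2n-j)}{2n},
\]
which increases with $j$.

If $X(k)\neq\emptyset$, then $X\cong\bP^1_k$, and $u=x^{-1}y^{1-2n}$ has $j=1$.
Conversely, suppose that some $u\in V(A_n)$ has $j=1$, so that $u$ is killed by a linear form $\lambda\in P_1$.
Since $2n-1>2$, the subspace $(\Ann_Su)_1\otimes_k\bar k$ of $P_2$ equals $\lambda P_1$.
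So $(\Ann_Su)_1$ cuts out a subscheme of $X$ of degree one, which is a rational point.

It remains to find $u$ with $j\leq2$ in all cases.
Multiplication by a nonzero element of $S_1$ maps $H_{-n}$, of dimension $2n-1$, to $H_{-n+1}$, of dimension $2n-3$.
Any nonzero $u$ in its kernel will do.
\end{proof}

Over $k=\bF_p(s)$ there is a smooth conic with no rational point.
For this conic, $A_2$ is a singular ring with $\srat(A_2)=1$.

\begin{Thm}\label{thm:counterexample}
There is a three-dimensional domain $R$ of finite type over $\bF_p$ and a prime $\fp$ of height $2$ such that
\[
\srat(R_{(0)})=1,\qquad\srat(R_\fp)=\tfrac43,\qquad\srat(R_\fq)=\tfrac56\quad\text{for all maximal ideals }\fq\supseteq\fp.
\]
Thus $\srat$ is neither lower nor upper semi-continuous on $\Spec(R)$, and the locus $\{\srat>1\}$ is not constructible.
\end{Thm}
\begin{proof}
Spread out the conic above to a smooth conic $\{Q=0\}$ over $\Lambda=\bF_p[s,1/f]$.
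Let $R=(\Lambda[X_0,X_1,X_2]/(Q))^{(3)}$, and let $\fp$ be its irrelevant ideal.
Then $\srat(R_\fp)=4/3$ by Proposition \ref{prop:conic}.

A maximal ideal $\fq\supseteq\fp$ corresponds to a maximal ideal of $\Lambda$.
The completion of $\Lambda$ there is $\kappa[[\tau]]$, with $\kappa$ finite.
The conic has a point over $\kappa$, hence over $\kappa[[\tau]]$ by Hensel's lemma.
So $R\otimes_\Lambda\kappa[[\tau]]\cong\kappa[[\tau]][x,y]^{(6)}$.
The localization of this ring at $\fq$ is flat over $R_\fq$, and it is flat over the local ring at the vertex of $\kappa[x,y]^{(6)}$.
In both cases the closed fiber is regular and the residue field extension is trivial.
Lemma \ref{lem:basechange} and Proposition \ref{prop:conic} give $\srat(R_\fq)=5/6$.
\end{proof}

\subsection{Reduction modulo $p$}\label{subsec:modp}
Let $T=\bZ[1/2][x^8,x^3y,xy^3,y^8]$.
It is spanned by the monomials $x^ay^b$ with $a+5b\equiv0\pmod 8$.
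Let $R$ be the subring of $T[\sqrt{-1}]$ fixed by the involution that exchanges $x$ and $y$ and changes the sign of $\sqrt{-1}$.
By \'etale descent, $R$ is of finite type over $\bZ[1/2]$, and $R[\sqrt{-1}]=T[\sqrt{-1}]$.

\begin{Prop}
For an odd prime $p$, let $A$ be the localization of $R/pR$ at its irrelevant ideal.
Then $\srat(A)=3/8$ if $p\equiv1\pmod4$, and $\srat(A)=1/2$ if $p\equiv3\pmod4$.
\end{Prop}
\begin{proof}
Let $P=\bF_{p^2}[x,y]$, which has rank $8$ over $T\otimes\bF_{p^2}$.
The monomials of $T$ that are divisible by $xy$ span the ideal $(x^3y,xy^3)$.
So $V(A)\otimes\bF_{p^2}$ has basis $u_1=x^{-3}y^{-1}$ and $u_2=x^{-1}y^{-3}$.
Let $u=\alpha u_1+\beta u_2$ be nonzero.
The module $Pu$ has Hilbert function $1,1,1$ if $\alpha\beta=0$, and $1,2,1$ otherwise.
By Lemma \ref{lem:finite}, $r(u)$ is $3/8$ in the first case and $1/2$ in the second.

If $p\equiv1\pmod 4$, then $R/pR\cong T/pT$, so $u_1\in V(A)$.
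If $p\equiv3\pmod4$, then $V(A)=\{\alpha u_1+\alpha^pu_2\mid\alpha\in\bF_{p^2}\}$, and every nonzero element is in the second case.
We conclude by Lemma \ref{lem:basechange}.
\end{proof}

\end{document}
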